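\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}_{n,d}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Fourier growth at every level]{The Fourier growth of bounded functions on the hypercube at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $f:\{\pm1\}^n\to[-1,1]$ has degree $d$ and $n$ is large in terms of $d$, then $\|\hat f_\ell\|_1\le C\,d\,n^{(\ell-1)/2}/\sqrt{\ell\cdot\ell!}$ at every level $\ell$, where $C$ is an absolute constant. The bound is tight up to $O(\ell^{1/4})$ at each level. Its versions for the range of levels $[\ell,2\ell]$ and for $\ell$-partite coefficients are tight up to absolute constants. For arbitrary $n$, we determine the largest Fourier growth up to a factor polynomial in $\ell$. The main proof combines hypergraph limits with the Gaussian logarithmic Sobolev inequality.
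\end{abstract}

\maketitle

\section{Introduction}

Many computations give rise to bounded polynomials of low degree. For example, a quantum algorithm with $d/2$ queries accepts with a probability that has degree $d$ in its input. Limits on the coefficients of such polynomials are used in pseudorandomness, in learning, and in separations between query models.

Let $\cP$ be the set of functions $f:\{\pm1\}^n\to[-1,1]$ of degree at most $d$. Write $f=\sum_S\hat f(S)\chi_S$ with $\chi_S(x)=\prod_{i\in S}x_i$, and let $\|\hat f_\ell\|_q$ be the $q$-norm of the vector $(\hat f(S))_{|S|=\ell}$. The \emph{Fourier growth} of $f$ at level $\ell$ is $\|\hat f_\ell\|_1$. Iyer, Rao, Reis, Rothvoss and Yehudayoff~\cite{IRRRY} proved that
\begin{equation}\label{old}
\|\hat f_\ell\|_1\le d^\ell e^{\binom{\ell+1}{2}}n^{\frac{\ell-1}{2}}\qquad(f\in\cP),
\end{equation}
and gave an example with $\|\hat f_\ell\|_1=\frac12\sqrt{\binom n\ell/n}$. This settles the power of $n$. It remains to understand
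$$\Lambda_\ell(f):=\sqrt{\frac{\ell!}{n^{\ell-1}}}\cdot\|\hat f_\ell\|_1 ,$$
which is about $\frac12$ in their example.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Class of functions & $\Lambda_\ell(f)\le$ & Ref.\\
\midrule
$\cP$ & $d^\ell e^{\binom{\ell+1}2}\sqrt{\ell!}$ & \cite{IRRRY}\\
Quantum, $d/2$ queries & $d\cdot O(1)^\ell\,\ell!\,(\log n)^{\ell-1}$ & \cite{Gir}\\
Quantum, $d/2$ queries, $\ell=d$ & $\sqrt d$ & \cite{ESP}\\
$\cP$, $\ell\ge2$ & $\ell^{O(1)}d^{\lceil3\ell/2\rceil/\ell}$ & \cite{STV}\\
\midrule
$\cP$ & $(2\ell)^{O(1)}d$ & Theorem~\ref{thm:all}\\
$\cP$, $n\ge n_0(d)$ & $O(d/\sqrt\ell)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the normalized Fourier growth}\label{fig}
\end{figure}

Figure~\ref{fig} shows the later progress. Girish~\cite{Gir} obtained a bound linear in $d$ at the cost of logarithmic factors, and asked about the correct dependence on the parameters. Escudero Guti\'errez, Saucedo and Palazuelos~\cite{ESP} treated the top levels of quantum algorithms, using complete boundedness. For general $f$, the best bounds come from Bohnenblust--Hille inequalities, which control $\|\hat f_\ell\|_{2\ell/(\ell+1)}$. Subexponential constants were proved in~\cite{DMP}. Polynomial constants were proved by Ivanisvili~\cite{Iva} and by Slote, Tseng and Volberg~\cite{STV}, following Pellegrino and Teixeira~\cite{PT}. The fourth row of the figure follows from the weighted estimate of~\cite{STV} by H\"older's inequality.

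\subsection{Results}
Throughout, $c$ and $C$ are positive absolute constants that may change between occurrences. Our main result shows that the normalized growth \emph{decreases} with the level.

\begin{theorem}\label{thm:main}
For every $d$ there is $n_0(d)$ such that for all $n\ge n_0(d)$ and $1\le\ell\le d$,
$$\frac{c\,d}{\ell^{3/4}}\le\max_{f\in\cP}\Lambda_\ell(f)\le\frac{C\,d}{\sqrt\ell}.$$
\end{theorem}

So, for large $n$, the factor $d^\ell e^{\binom{\ell+1}2}$ in \eqref{old} can be replaced by $Cd/\sqrt{\ell\cdot\ell!}$. At $\ell=d$ this extends the bound of~\cite{ESP}, up to a constant, to all bounded polynomials. The lower bound shows that random signs are not extremal, even when $\ell=d$.

In two natural forms, the upper bound is optimal in all parameters.

\begin{theorem}\label{thm:sharp}
Let $n\ge n_0(d)$ and $1\le \ell\le d$.
\begin{enumerate}
\item[(a)] Every $f\in\cP$ satisfies $\sum_{k=\ell}^{2\ell}\Lambda_k(f)^2\le Cd^2/\ell$. If $2\ell\le d$, some $f\in\cP$ attains $cd^2/\ell$.
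\item[(b)] Suppose $[n]$ is divided into $\ell$ blocks of size $m$, and $\mathcal S$ is the family of sets with exactly one element in each block. Then
$$c\,\frac d\ell\, m^{\frac{\ell-1}2}\le\max_{f\in\cP}\sum_{S\in\mathcal S}|\hat f(S)|\le C\,\frac d\ell\, m^{\frac{\ell-1}2}.$$
\end{enumerate}
\end{theorem}

Without any assumption on $n$, we lose only a power of $\ell$.

\begin{theorem}\label{thm:all}
There is an absolute constant $B$ such that for all $1\le\ell\le d\le n$, every $f\in\cP$ satisfies $\|\hat f_\ell\|_{2\ell/(\ell+1)}\le C\ell^Bd$. Moreover,
$$\frac c\ell\le\frac{\max_{f\in\cP}\|\hat f_\ell\|_1}{\min\{1,d/\sqrt n\}\sqrt{\binom n\ell}}\le C\ell^{B+1/2}.$$
\end{theorem}

The natural complete answer would be that the maximum has order $\min\{1,d/\sqrt{\ell n}\}\sqrt{\binom n\ell}$ for all $n,d,\ell$. We do not prove this. A factor $\ell^{1/4}$ remains in Theorem~\ref{thm:main}, and our proof gives no explicit value for $n_0(d)$.

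\subsection{Outline}
Section~\ref{sec:large} proves the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:sharp}, assuming an entropy inequality that is proved in Section~\ref{sec:ent}. Section~\ref{sec:all} proves the upper bounds of Theorem~\ref{thm:all}. All lower bounds are in Section~\ref{sec:ex}.

\subsection{Techniques}
Let $\partial_if=\sum_{S\ni i}\hat f(S)\chi_{S\setminus\{i\}}$. We start from the inequality
$$\sum_i\E[\partial_if\cdot\sin(\partial_ih)]\le d,$$
valid for every real function $h$. It follows from a commutator bound of the kind used by Aaronson, Ben-David, Kothari, Rao and Tal~\cite{ABKRT}. Suppose the derivatives $\partial_if$ had light tails and equal norms. Taking $h$ proportional to $f$ would give $\sum_S|S|\hat f(S)^2\le Cd^2/n$, and Cauchy--Schwarz would finish the proof.

The difficulty is that a polynomial of degree $k$ can be a product of $k$ independent Gaussians, and then its tails are very heavy. We show that, as $n\to\infty$, this does not happen to a typical derivative of the part of $f$ that matters. That part decomposes into pieces indexed by \emph{connected} hypergraphs. Differentiating a piece deletes a vertex, and leaves one Gaussian factor for each remaining component. Deleting a random vertex from a connected hypergraph leaves at most two components on average. So the logarithmic Sobolev inequality applies with an absolute constant in place of the degree. A reweighting of the variables then deals with unequal norms.

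The hypergraph decomposition comes from the limit theories of Elek and Szegedy~\cite{ES} and Tao~\cite{Tao}. That indecomposable polynomials behave like Gaussians is the theme of~\cite{Kane,DS,HMP}; Jones~\cite{Jones} also uses ultraproducts for this purpose. Our contribution is to count the factors of a derivative, which gives constants that do not depend on the degree.

\section{Preliminaries}\label{sec:prelim}

\subsection{Some inequalities}
The noise operator $T_\rho$ multiplies level $k$ by $\rho^k$. We write $\Ent(g^2)=\E[g^2\log(g^2/\E g^2)]\ge0$.

\begin{fact}[Hypercontractivity~\cite{OD}]\label{f:hyp}
For $1\le q\le2$ we have $\|T_{\sqrt{q-1}}\,g\|_2\le\|g\|_q$. If $g$ has degree at most $d$, then $\|g\|_2\le e^d\|g\|_1$, and $\|g\|_p\le(p-1)^{d/2}\|g\|_2$ for $p\ge2$.
\end{fact}

\begin{fact}[\cite{FHKL,IRRRY}]\label{f:inf}
If $f\in\cP$, then $\|\hat f_1\|_1\le d$ and $\sum_i\|\partial_if\|_1\le d^2$. In particular, $\sum_i\|\partial_if\|_2\le d^2e^d$.
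\end{fact}

\begin{fact}[Gross~\cite{Gross}]\label{f:lsi}
If $g=\sum_rg_r$ with $g_r$ in the $r$-th Wiener chaos of a Gaussian family, then $\Ent(g^2)\le2\sum_rr\|g_r\|_2^2$.
\end{fact}

\subsection{Ultraproducts}
Fix a non-principal ultrafilter on the positive integers. In Sections~\ref{sec:prelim}, \ref{sec:large} and~\ref{sec:ent}, limits in $n$ are taken along it.

\begin{fact}[Loeb measure; see~\cite{ES}]
The ultraproduct of finite sets $Y_n$ carries a probability measure with the following properties.
\begin{enumerate}
\item If $u^{(n)}:Y_n\to\R$ is bounded in $L^p$ for some $p>1$, then its pointwise limit $u$ is in $L^p$, and $\int u=\lim\E u^{(n)}$.
\item Every bounded measurable function is almost everywhere the limit of a uniformly bounded sequence.
\item Fubini's theorem holds on the ultraproduct of sets $Y_n\times Y_n'$.
\end{enumerate}
\end{fact}

Let $\Omega^k$ and $\mathbb X$ be the ultraproducts of $[n]^k$ and $\{\pm1\}^n$. A \emph{kernel} is an element of $L^2(\Omega^k)$. The $\sigma$-algebra of $\Omega^k$ is larger than the product $\sigma$-algebra. We call a kernel \emph{connected} if it is orthogonal to all products $v(t_A)\,v'(t_{[k]\setminus A})$ with $v,v'$ bounded and $\emptyset\ne A\subsetneq[k]$.

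For $u:[n]^k\to\R$, set
$$I_k(u):=\frac1{\sqrt{k!\,n^k}}\sum_{i_1,\dots,i_k\text{ distinct}}u(i_1,\dots,i_k)\,x_{i_1}\cdots x_{i_k},$$
with $I_0(u)=u$. For a bounded kernel $u$, we define $I_k(u)$ on $\mathbb X$ as a limit. By Fact~\ref{f:hyp}, all moments pass to the limit. The norm $\|I_k(u)\|_2$ equals the norm of the symmetrization of $u$, so $I_k$ extends to all kernels. Different values of $k$ give orthogonal ranges. Let $\G\subseteq L^2(\mathbb X)$ be the closed span of these ranges.

For symmetric kernels $u=(u_2,\dots,u_d)$ and $t\in\Omega$, define
$$\nabla_tu:=\sum_{k=2}^d\sqrt k\,I_{k-1}(u_k(t,\cdot))\in\G .$$
Approximating by bounded kernels shows that this is jointly measurable on $\Omega\times\mathbb X$. Our main tool is the following theorem.

\begin{theorem}\label{thm:ent}
The space $\G$ consists of all square-integrable functions that are measurable for a certain $\sigma$-algebra. If $u_2,\dots,u_d$ are symmetric and connected, then
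$$\int\Ent\big((\nabla_tu)^2\big)\,dt\le4\int\|\nabla_tu\|_2^2\,dt .$$
\end{theorem}

\section{Bounds on $\|\hat f_\ell\|_1$ for large $n$}\label{sec:large}

We assume Theorem~\ref{thm:ent} in this section, and keep $d$ fixed. For $f\in\cP$, define $F_k:[n]^k\to\R$ by
$$F_k(i_1,\dots,i_k)=\sqrt{n^{k+1}/k!}\;\hat f(\{i_1,\dots,i_k\})$$
on distinct tuples, and by $0$ elsewhere. Then
\begin{equation}\label{kern}
\E|F_k|=\Lambda_k(f),\qquad n\,\partial_if=\sum_{k=1}^d\sqrt k\,I_{k-1}(F_k(i,\cdot)).
\end{equation}

Call a family of kernels $F=(F_1,\dots,F_d)$ \emph{admissible} if it is the limit of these functions for a sequence $f^{(n)}\in\cP$ with $\sup_{n,i}n\|\partial_if^{(n)}\|_2<\infty$. Such a sequence of kernels is bounded in $L^2$, by \eqref{kern}. For measurable $\omega:\Omega\to[0,\infty)$, put
$$F_k^\omega(t_1,\dots,t_k):=F_k(t_1,\dots,t_k)\prod_je^{-\omega(t_j)/2}.$$
If $F$ is admissible, then so is $F^\omega$. Indeed, $f(\lambda_1x_1,\dots,\lambda_nx_n)\in\cP$ for $\lambda\in[0,1]^n$, and this substitution does not increase any $\|\partial_if\|_2$.

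\begin{prop}\label{prop:w}
For every admissible $F$ and $\ell\ge1$, there is $\omega\ge0$ such that
$$\int e^\omega\le1+\frac C\ell\qquad\text{and}\qquad\sum_{k\ge\max\{\ell,2\}}\|F^\omega_k\|_2^2\le\frac{Cd^2}\ell .$$
\end{prop}

We first deduce the theorems from the proposition.

\begin{proof}[Upper bounds in Theorems~\ref{thm:main} and~\ref{thm:sharp}]
Level $1$ is covered by Fact~\ref{f:inf}. If a bound failed for infinitely many $n$, we could choose an ultrafilter containing those $n$. So it suffices to prove the bounds in the limit, for every sequence $f^{(n)}$.

Fix $R$, and substitute $0$ for the variables in $Z=\{i:n\|\partial_if\|_2>R\}$. The new sequence has an admissible limit $F$. Fact~\ref{f:inf} gives $|Z|/n\le d^2e^d/R$. For $k\ge2$, Cauchy--Schwarz in the coordinates other than $i_2$ bounds the decrease of $\E|F_k|$ by
$$k\,\E\big[|F_k|\,1_{i_1\in Z}\big]\le k\sqrt{|Z|/n}\;\E_{i}\|F_k(i,\cdot)\|_2\le k\sqrt{|Z|/n}\;d^2e^d .$$
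This tends to $0$ as $R\to\infty$, so it is enough to treat admissible $F$.

Take $\omega$ from Proposition~\ref{prop:w}. For $k\le2\ell$, Cauchy--Schwarz gives
$$\|F_k\|_1^2\le\|F_k^\omega\|_2^2\Big(\int e^\omega\Big)^k\le C\|F^\omega_k\|_2^2 .$$
Summing over $k$ proves Theorem~\ref{thm:sharp}(a), and hence Theorem~\ref{thm:main}.

For (b), let $\Omega_1,\dots,\Omega_\ell$ be the limits of the blocks, and let $W\subseteq\Omega^\ell$ be the set of tuples meeting all of them. By the inequality of the means,
$$\int_W\prod_je^{\omega(t_j)}=\ell!\prod_j\int_{\Omega_j}e^\omega\le C\,\frac{\ell!}{\ell^{\ell}}.$$
Therefore $\int_W|F_\ell|\le Cd\sqrt{\ell!/\ell^{\ell+1}}$. Multiplying by $\sqrt{n^{\ell-1}/\ell!}$, with $n=\ell m$, gives (b).
\end{proof}

\subsection{Two consequences of boundedness}

\begin{lemma}\label{lem:conn}
If $F$ is admissible, then each $F_k$ is connected.
\end{lemma}

\begin{proof}
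Let $a+b=k$ with $a,b\ge1$, and let $|v|,|v'|\le1$ be functions on $[n]^a$ and $[n]^b$. Fix $Q\subseteq[n]$, and let $f^y$ be the restriction of $f$ that sets the variables outside $Q$ to $y$. Sums below run over tuples with distinct entries. The function
$$y\mapsto\sum_{\mathbf i\in Q^a}v(\mathbf i)\,\widehat{f^y}(\mathbf i)$$
has degree at most $d$, and is $O_d(n^{(a-1)/2})$ everywhere by \eqref{old}. Applying \eqref{old} to this function gives
$$\sum_{\mathbf i\in Q^a,\ \mathbf j\in(Q^c)^b}v(\mathbf i)v'(\mathbf j)\hat f(\mathbf i\cup\mathbf j)=O_d(n^{(k-2)/2}).$$
Averaging over uniformly random $Q$, we get $\E[F_k\cdot(v\otimes v')]=O_d(n^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:comm}
For $f\in\cP$ and $h:\{\pm1\}^n\to\R$, we have $\big|\sum_i\E[\partial_if\sin(\partial_ih)]\big|\le d$.
\end{lemma}

\begin{proof}
Let $M_f$ be multiplication by $f$, and let $N\chi_S=|S|\chi_S$. Put $\psi=e^{\mathrm ih/2}$. Since $M_f$ changes levels by at most $d$, the function $\theta\mapsto\langle e^{\mathrm i\theta N}M_fe^{-\mathrm i\theta N}\psi,\psi\rangle$ is a trigonometric polynomial of degree at most $d$. It is bounded by $1$, so Bernstein's inequality gives $|\langle[N,M_f]\psi,\psi\rangle|\le d$.

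Let $x^i$ be $x$ with coordinate $i$ flipped. From $N\psi(x)=\frac12\sum_i(\psi(x)-\psi(x^i))$ we get
$$[N,M_f]\psi(x)=\sum_ix_i\,\partial_if(x)\,\psi(x^i).$$
Also $\psi(x^i)\overline{\psi(x)}=\cos(\partial_ih)-\mathrm i\,x_i\sin(\partial_ih)$. Take imaginary parts.
\end{proof}

\subsection{Variables of small influence}

\begin{lemma}\label{lem:key}
Let $F$ be admissible, and let $s(t)^2=\sum_{k\ge2}k\|F_k(t,\cdot)\|_2^2$. For every $M>0$,
$$\int_{s\le M}s^2\le CdM+\frac14\int s^2 .$$
\end{lemma}

\begin{proof}
Write $g_t=\nabla_tF$, so that $\|g_t\|_2=s(t)$. For $t=(i_n)$, let $G_t\in L^2(\mathbb X)$ be the limit of $n\,\partial_{i_n}f^{(n)}$. By \eqref{kern}, the functions $G_t$ and $F_1(t)+g_t$ have the same inner product with $I_j(v)$, for every $j\ge 0$ and bounded $v$. So their difference is orthogonal to $\G$.

Let $u_2,\dots,u_d$ be bounded symmetric kernels. Represent them by symmetric functions $u_k^{(n)}$ that vanish on tuples with a repeated entry, and put $h=\sqrt n\sum_kI_k(u_k^{(n)})$. Then $\partial_{i_n}h$ has limit $\nabla_tu$. Lemma~\ref{lem:comm} gives $|\int\E[G_t\sin(\nabla_tu)]\,dt|\le d$. By Theorem~\ref{thm:ent}, $\sin(\nabla_tu)\in\G$, so we may replace $G_t$ by $F_1(t)+g_t$. Since $\int|F_1|\le d$,
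$$\Big|\int\E[g_t\sin(\nabla_tu)]\,dt\Big|\le2d .$$
By continuity, this holds for all symmetric kernels $u_k$. Take $u_k=\xi F_k/M$, and integrate against $e^{-\xi}d\xi$ over $\xi>0$. As $\int_0^\infty e^{-\xi}\sin(\xi z)\,d\xi=z/(1+z^2)$,
\begin{equation}\label{trunc}
\int\E\Big[\frac{g_t^2}{1+g_t^2/M^2}\Big]dt\le2dM .
\end{equation}

Call $t$ \emph{good} if $\Ent(g_t^2)\le16\,s(t)^2$. By Lemma~\ref{lem:conn} and Theorem~\ref{thm:ent}, the other points contribute at most $\frac14\int s^2$ to $\int s^2$. For good $t$ with $0<s(t)\le M$, set $X=g_t^2/s(t)^2$. Then $\E X=1$, and
$$\E[X\log(1+X)]\le\E[X\log X]+1\le17 .$$
Jensen's inequality for the probability density $X$ gives $\E[X/(1+X)]\ge e^{-17}$. So the integrand of \eqref{trunc} is at least $e^{-17}s(t)^2$ at such points.
\end{proof}

\subsection{Reweighting the variables}
We first suppress the levels far below $\ell$. Define
$$a_k:=k\int_{1/\ell}^\infty(1-e^{-\tau k})^4\,\frac{d\tau}{\tau^4}.$$
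Restricting the integral to $\tau\ge1/\min\{k,\ell\}$ shows that $a_k\ge\min\{k,\ell\}^4/20$. Hence
\begin{equation}\label{ak}
(1-e^{-\tau k})^4\le20\,\tau^4a_k\qquad\text{for }\tau\ge1/\ell .
\end{equation}
For a family $F$, put
$$V(F):=\sum_{k\ge2}a_k\|F_k\|_2^2,\qquad\sigma(t)^2:=\sum_{k\ge2}k\,a_k\|F_k(t,\cdot)\|_2^2 .$$

\begin{lemma}\label{lem:V}
If $F$ is admissible and $M>0$, then $V(F)\le Cd\ell M+\frac23\int_{\sigma>M}\sigma^2$.
\end{lemma}

\begin{proof}
For $\tau\ge1/\ell$, the functions $\frac14(I-T_{e^{-\tau}})^2f^{(n)}$ also have an admissible limit. The corresponding function $s$ is given by
$$s_\tau(t)^2=\frac1{16}\sum_{k\ge2}k(1-e^{-\tau k})^4\|F_k(t,\cdot)\|_2^2,$$
and $s_\tau\le2\tau^2\sigma$ by \eqref{ak}. Lemma~\ref{lem:key} gives $\int_{\sigma\le M}s_\tau^2\le Cd\tau^2M+\frac14\int s_\tau^2$. Integrating against $16\tau^{-4}d\tau$ over $\tau\ge1/\ell$,
$$\int_{\sigma\le M}\sum_{k\ge2}a_k\|F_k(t,\cdot)\|_2^2\,dt\le Cd\ell M+\tfrac14V(F).$$
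On the set $\{\sigma>M\}$, the same integrand is at most $\sigma^2/2$, because $k\ge2$. Add the two bounds and rearrange.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:w}]
Write $\beta(\omega)=\int(e^\omega-1)$, and for $\mu>0$ define
$$\Phi(\mu):=\min_{\omega\ge0}\big(V(F^\omega)+\mu\beta(\omega)\big)\le V(F)<\infty .$$
The minimum exists, since the objective is convex, lower semicontinuous and coercive on $L^2(\Omega)$. Let $\omega$ be a minimizer, let $\beta=\beta(\omega)$, and let $\sigma$ refer to $F^\omega$.

Differentiating the objective along $\omega+\epsilon1_Z$ shows that $\int_Z\sigma^2\le\mu\int_Ze^\omega$ for every measurable $Z$. So $\sigma^2\le\mu e^\omega$ almost everywhere. Take $M=\sqrt{8\mu}$. Where $\sigma>M$ we have $e^\omega>8$, and thus $\sigma^2\le\frac87\mu(e^\omega-1)$. Lemma~\ref{lem:V} now gives $V(F^\omega)\le D\sqrt\mu+\frac{16}{21}\mu\beta$, where $D=Cd\ell$. Therefore
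$$\Phi(\mu)\le D\sqrt\mu+1.8\,\mu\beta .$$
Using the same $\omega$ with the parameter $0.81\mu$, we obtain
$$\Phi(0.81\mu)\le\Phi(\mu)-0.19\,\mu\beta\le0.895\,\Phi(\mu)+D\sqrt\mu .$$

Let $\mu_0=d^2\ell^4$ and $\Gamma=\sup_{\mu\ge\mu_0}\Phi(\mu)/\sqrt\mu<\infty$. The last display gives $0.9\,\Gamma\le0.895\,\Gamma+D$, so $\Gamma\le200D$. Hence $\Phi(\mu_0)\le Cd^2\ell^3$. The minimizer for $\mu_0$ has $\beta\le C/\ell$ and $V(F^\omega)\le Cd^2\ell^3$. Finally, $a_k\ge\ell^4/20$ for $k\ge\ell$.
\end{proof}

\section{Bounds for all $n$}\label{sec:all}

Here we prove the upper bounds in Theorem~\ref{thm:all}. Let $q_k=2k/(k+1)$ and $\beta_k=\max_{f\in\cP}\|\hat f_k\|_{q_k}$, with $\beta_k=0$ for $k>d$. We have $\beta_1\le d$. The first lemma below is the recursion of~\cite{PT,Iva,STV}. The second removes the loss in $d$ at its starting point, using Riesz products as in Blei's proof of Grothendieck's inequality~\cite{Blei}.

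\begin{lemma}\label{lem:rec}
There is an absolute constant $B$ such that $\beta_k\le Ck^B\beta_2$ for all $k\ge2$.
\end{lemma}

\begin{proof}
For $Q\subseteq[n]$, define
$$R_{r,s}(Q):=\Big(\sum_{S\subseteq Q,\,|S|=r}\Big(\sum_{T\subseteq Q^c,\,|T|=s}\hat f(S\cup T)^2\Big)^{q_r/2}\Big)^{1/q_r}.$$
Let $r\ge2$, so that $(q_r-1)^{-3r/2}\le27$. Minkowski's inequality and Fact~\ref{f:hyp}, applied to the functions $y\mapsto\widehat{f^y}(S)$, give
\begin{equation}\label{row}
\sum_{s\le3r}R_{r,s}(Q)^2\le27^2\,\E_y\|(\widehat{f^y})_r\|_{q_r}^2 .
\end{equation}

Consider level $3$. By Blei's mixed norm inequality (see~\cite{BPS}), the $\frac32$-norm of an array $(a_{ijk})$ is at most the geometric mean of $(\sum_{i,j}(\sum_ka_{ijk}^2)^{2/3})^{3/4}$ and its two cyclic shifts. Apply this to the coefficients that meet all parts of a random partition of $[n]$ into three parts. Each mixed norm is at most $27\beta_2$ by \eqref{row}. Each triple is included with probability $2/9$, so $\beta_3\le C\beta_2$.

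Now let $k\ge4$. By H\"older's and Minkowski's inequalities, the coefficients with $r$ elements in $Q$ and $s=k-r$ elements outside have $q_k$-norm at most $R_{r,s}(Q)^{r/k}R_{s,r}(Q^c)^{s/k}$. For uniformly random $Q$, a given $k$-set has $r,s\ge\max\{2,k/4\}$ with probability at least $3/8$. Passing from the $q_k$-norm to the $2$-norm over these at most $k$ pairs costs a factor $k^{1/(2k)}\le2$. Thus
$$\|\hat f_k\|_{q_k}^2\le C\,\E_Q\sum_{\substack{r+s=k\\ r,s\ge\max\{2,k/4\}}}R_{r,s}(Q)^2 .$$
In this sum $s\le3r$ and $k\ge4r/3$. Let $\Gamma=\max_{f\in\cP}\sum_{k\ge2}k^{-2B}\|\hat f_k\|_{q_k}^2$. By \eqref{row},
$$\Gamma\le\beta_2^2+\beta_3^2+C(3/4)^{2B}\,\Gamma .$$
For large $B$, this gives $\Gamma\le C\beta_2^2$.
\end{proof}

\begin{lemma}\label{lem:two}
$\beta_2\le Cd$.
\end{lemma}

\begin{proof}
By averaging and duality, there are $f$, $Q$ and a matrix $A$ indexed by $Q\times Q^c$ with $\sum A_{ij}^4\le1$ and $\sum A_{ij}\hat f(\{i,j\})\ge\beta_2/2$.

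Let $r_i=\sum_jA_{ij}^4$ and $c_j=\sum_iA_{ij}^4$. Let $A'$ keep the entries of $A$ with $c_j\ge r_i$. Then
$$\sum_j(A'_{ij})^2\le\sqrt{r_i\cdot|\{j:c_j\ge r_i\}|}\le1 .$$
Likewise, the columns of $A-A'$ have $2$-norm at most $1$. By symmetry we may assume that the rows of $A$ have $2$-norm at most $1$, and that $\sum A_{ij}\hat f(\{i,j\})\ge\beta_2/4$.

For $0<\epsilon\le1$, put $\phi_i(y)=\operatorname{Im}\prod_{j\in Q^c}(1+\mathrm i\epsilon A_{ij}y_j)$, so that $|\phi_i|\le2$. By Fact~\ref{f:inf},
$$2d\ge\E_y\sum_{i\in Q}\widehat{f^y}(\{i\})\phi_i(y)=\sum_{k\text{ odd}}(-1)^{\frac{k-1}2}\epsilon^k\sum_{i\in Q}\sum_{\substack{T\subseteq Q^c\\|T|=k}}\hat f(T\cup\{i\})\prod_{j\in T}A_{ij}.$$
The exponent dual to $q_{k+1}$ is $p=2+2/k$. By H\"older's inequality,
$$\sum_i\sum_{|T|=k}\prod_{j\in T}|A_{ij}|^p\le\sum_i\Big(\sum_j|A_{ij}|^p\Big)^k\le\sum_i\Big(\sum_jA_{ij}^2\Big)^{k-1}\sum_jA_{ij}^4\le1 .$$
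So the $k$-th term has absolute value at most $\epsilon^k\beta_{k+1}$. Lemma~\ref{lem:rec} gives
$$\frac{\beta_2}4\le\frac{2d}\epsilon+C\beta_2\sum_{k\ge3}\epsilon^{k-1}(k+1)^B .$$
Choose $\epsilon$ to be a small absolute constant.
\end{proof}

The two lemmas give $\beta_\ell\le C\ell^Bd$. H\"older's inequality and $\binom n\ell\ge(n/\ell)^\ell$ give $\|\hat f_\ell\|_1\le\beta_\ell\sqrt{\ell/n}\sqrt{\binom n\ell}$. Parseval's identity gives $\|\hat f_\ell\|_1\le\sqrt{\binom n\ell}$. This proves the upper bounds in Theorem~\ref{thm:all}.

\section{The entropy of a derivative}\label{sec:ent}

This section proves Theorem~\ref{thm:ent}.

\subsection{Decomposing kernels}
A \emph{complex} on $[k]$ is a family of subsets that contains all singletons and is closed under taking subsets. For a complex $\K$, let $L_\K\subseteq L^2(\Omega^k)$ be the closed span of the products $\prod_{A\in\K}u_A(t_A)$ with $u_A$ bounded. The orthogonal projection $E_\K$ onto $L_\K$ is a conditional expectation. The next lemma is a form of the independence results in~\cite{ES,Tao}; we include a proof.

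\begin{lemma}
$E_\cL E_\K=E_{\K\cap\cL}$.
\end{lemma}

\begin{proof}
It suffices to show that $E_\cL L_\K\subseteq L_{\K\cap\cL}$. We use induction on $|\K\setminus\cL|$, the case $\K\subseteq\cL$ being clear. Let $A$ be maximal in $\K\setminus\cL$. No other set in $\K\cup\cL$ contains $A$.

In a product $\prod_{A'\in\K}u_{A'}$, write $u_A=u'+u''$, where $u'$ is the conditional expectation of $u_A$ on $\Omega^A$ given all functions of proper subsets of the coordinates. The product with $u''$ is orthogonal to $L_\cL$: fix the coordinates outside $A$ and integrate over those in $A$. The product with $u'$ lies in $L_{\K\setminus\{A\}}$, and induction applies to it.
\end{proof}

Diagonalizing these commuting projections gives an orthogonal decomposition
$$L^2(\Omega^k)=\bigoplus_\K H_\K,\qquad L_\cL=\bigoplus_{\K\subseteq\cL}H_\K .$$
Let $\kappa(\K)$ be the number of connected components of $\K$, and let $\N$ be the operator that multiplies $H_\K$ by $\kappa(\K)$. It commutes with permutations of the coordinates. A kernel is connected exactly when it lies in the sum of the $H_\K$ with $\kappa(\K)=1$.

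We identify a partition $\pi$ of $[k]$ with the complex of subsets of its blocks. Let $H^\pi$ be the sum of the $H_\K$ whose components are the blocks of $\pi$. It is the part of $L_\pi=\bigotimes_{A\in\pi}L^2(\Omega^A)$ orthogonal to every $L_{\pi'}$ in which $\pi'$ splits one block of $\pi$. So $H^\pi$ is the tensor product, over the blocks, of the spaces of connected kernels. Bounded kernels are dense in each factor, because the projection onto it is a linear combination of conditional expectations.

\begin{lemma}\label{lem:tree}
If $k\ge2$ and $u\in L^2(\Omega^k)$ is symmetric and connected, then
$$\int\langle u(t,\cdot),\N u(t,\cdot)\rangle\,dt\le2\|u\|_2^2 .$$
\end{lemma}

\begin{proof}
For a partition $\pi$ of $\{2,\dots,k\}$, let $\pi^+$ be the complex of subsets of the sets $A\cup\{1\}$, $A\in\pi$. We claim that applying $E_\pi$ to each slice $v(t,\cdot)$ of a kernel $v$ produces $E_{\pi^+}v$. It suffices to check this for bounded $v$.

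Almost every slice of $E_{\pi^+}v$ lies in $L_\pi$. Represent $w=v-E_{\pi^+}v$ by a bounded sequence $w^{(n)}$. For each $i\in[n]$, choose functions $v_A(i,\cdot):[n]^A\to[-1,1]$ maximizing $\E[w^{(n)}(i,\cdot)\prod_{A\in\pi}v_A(i,\cdot)]$. These maxima are nonnegative. Their average over $i$ tends to $0$, since $w\perp L_{\pi^+}$. So almost every slice of $w$ is orthogonal to $L_\pi$, which proves the claim.

Write $\K-j$ for $\K$ with the vertex $j$ deleted. We have $\K\subseteq\pi^+$ if and only if the components of $\K-1$ refine $\pi$. By M\"obius inversion, the operator $\N$ on slices equals $\sum_\pi\alpha_\pi E_\pi$, where the $\alpha_\pi$ with $\pi$ coarser than or equal to $\pi'$ sum to $|\pi'|$. Hence applying $\N$ to each slice multiplies $H_\K$ by $\kappa(\K-1)$. Let $u_\K$ be the component of $u$ in $H_\K$. By symmetry, the integral in the lemma equals
$$\sum_{\K\text{ connected}}\|u_\K\|_2^2\cdot\frac1k\sum_{j=1}^k\kappa(\K-j).$$
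The number $\kappa(\K-j)$ is at most the degree of $j$ in a fixed spanning tree of $\K$. These degrees sum to $2k-2$.
\end{proof}

\subsection{Connected kernels are Gaussian}
For a kernel $u$ on $\Omega^k$, write $J(u)=\sqrt{k!}\,I_k(u)$.

\begin{lemma}\label{lem:gauss}
The random variables $J(v)$, with $v$ bounded and connected, form a centered Gaussian family. For such kernels $v_1,\dots,v_r$, the variable $J(v_1\otimes\dots\otimes v_r)$ is the Wick product of $J(v_1),\dots,J(v_r)$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_p$ be tensor products of bounded connected kernels, which we call factors. Expand $\E\prod_jJ(u_j)$ at finite $n$. A term survives when every index occurs an even number of times, and at most once in each $u_j$. Terms in which some index occurs more than twice contribute $O(1/n)$. So the limit is a sum over perfect matchings of the coordinates with no pair inside one $u_j$. Each matching contributes the integral of $\prod_ju_j$ with matched coordinates identified.

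Suppose the coordinates of a factor $v$ are matched into two or more other factors. Fix all the coordinates that do not belong to $v$. The other factors then form a product of functions of disjoint proper subsets of the coordinates of $v$. Since $v$ is connected, the integral vanishes.

Only matchings that pair up whole factors remain. The moment is therefore the sum of $\prod\E[J(v)J(v')]$ over pairings of the factors with no pair inside one $u_j$. This is the formula for moments of Wick products of Gaussians~\cite[Theorem 3.12]{Jan}. Taking each $u_j$ to be a single factor shows that the family is Gaussian. The formula also shows that the difference between $J(v_1\otimes\dots\otimes v_r)$ and the Wick product has second moment zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
By Lemma~\ref{lem:gauss}, $I_k$ maps $H^\pi$ into the $|\pi|$-th Wiener chaos of the Gaussian family, and every Wick product lies in $\G$. So $\G$ is the $L^2$ space of the $\sigma$-algebra generated by that family.

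For symmetric kernels $v_k$, the eigenspace decomposition of $\N$ thus gives the chaos decomposition of $\sum_kI_k(v_k)$, and its pieces are again symmetric. Fact~\ref{f:lsi} yields
$$\Ent\big((\nabla_tu)^2\big)\le2\sum_{k=2}^dk\,\langle u_k(t,\cdot),\N u_k(t,\cdot)\rangle .$$
Integrate over $t$, apply Lemma~\ref{lem:tree}, and use $\int\|\nabla_tu\|_2^2\,dt=\sum_kk\|u_k\|_2^2$.
\end{proof}

\section{Examples of bounded functions}\label{sec:ex}

All our examples are amplified by Chebyshev polynomials. For odd $r$, the function $\sin(r\arcsin z)$ is a polynomial of degree $r$, and
\begin{equation}\label{cheb}
|\sin(r\arcsin z)-rz|\le2r^3|z|^3\qquad(|z|\le1).
\end{equation}

\subsection{Lower bound for all $n$}
As in~\cite{IRRRY}, start with $G=\binom n\ell^{-1/2}\sum_{|S|=\ell}\pm\chi_S$ for random signs. By Hoeffding's and Markov's inequalities, some choice has $\|G\|_\infty\le3\sqrt n$ and $\|G\|_4^4\le6$. Let $r$ be the largest odd integer not exceeding $\max\{1,\min\{d/\ell,\sqrt n/2\}\}$, and put
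$$f=\sin\Big(r\arcsin\frac G{3\sqrt n}\Big)\in\cP .$$
Then $\E[fG]\ge2r/(9\sqrt n)$: this is immediate if $r=1$, and follows from \eqref{cheb} otherwise. Since $\|\hat f_\ell\|_1\ge\sqrt{\binom n\ell}\,\E[fG]$, Theorem~\ref{thm:all} is proved.

\subsection{From the polydisc to the cube}
From now on $d$ is fixed and $n\to\infty$. Constants in $O(\cdot)$ may depend on $d$.

\begin{lemma}\label{lem:amp}
Let $p(z_1,\dots,z_n)$ be a complex polynomial of degree at most $d_0\le d$, with $|p|\le1$ on the unit polydisc. Suppose its monomials of degree $k$ have coefficients $O(n^{-(k+1)/2})$. Let $p_S$ be the coefficient of $\prod_{i\in S}z_i$, and let $0\le b_S\le O(n^{(1-|S|)/2})$ for $|S|\le d$. Then some $f\in\cP$ satisfies
$$\sum_Sb_S|\hat f(S)|\ge\frac d{5d_0}\sum_Sb_S|p_S|-o(1).$$
\end{lemma}

\begin{proof}
Let $q(x)=\operatorname{Re}\big(\zeta_0\,p(\zeta_1x_1,\dots,\zeta_nx_n)\big)$, where the $\zeta_i$ are independent and uniform on the unit circle. The coefficient of $\chi_S$ in $p(\zeta_1x_1,\dots,\zeta_nx_n)$ is a polynomial in $\zeta$ that contains the term $p_S\prod_{i\in S}\zeta_i$. So $\E|\hat q(S)|\ge\frac2\pi|p_S|$. Fix $\zeta$ with $\sum b_S|\hat q(S)|\ge\frac2\pi\sum b_S|p_S|$.

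Only $O(n^{(k-|S|)/2})$ monomials of degree $k$ reduce to $\chi_S$ on the cube. Hence $\hat q(S)=O(n^{-(|S|+1)/2})$, and $\|q\|_6=O(n^{-1/2})$ by Fact~\ref{f:hyp}. Let $r\ge d/(3d_0)$ be the largest odd integer not exceeding $d/d_0$, and put $f=\sin(r\arcsin q)$. By \eqref{cheb}, $\|f-rq\|_2=O(n^{-3/2})$. By Cauchy--Schwarz, $\sum b_S|\hat f(S)-r\hat q(S)|=O(1/n)$.
\end{proof}

For Theorem~\ref{thm:sharp}(b), use $\ell$-fold Forrelation~\cite{AA}. Let $U$ be the unitary $m\times m$ Fourier matrix, let $v=(1,\dots,1)/\sqrt m$, and let $D_j$ be the diagonal matrix of the variables in block $j$. The polynomial $p=\langle D_1UD_2\cdots UD_\ell v,v\rangle$ is bounded by $1$ on the polydisc. It has $m^\ell$ coefficients of modulus $m^{-(\ell+1)/2}$. Apply Lemma~\ref{lem:amp} with $b_S=m^{(1-\ell)/2}1_{S\in\mathcal S}$.

\subsection{Lower bounds for large $n$}
Forrelation uses only an exponentially small fraction of the $\ell$-sets. To use all of them, we build a unitary walk from $0$ to $n+1$ whose steps have exponentially distributed lengths. Its amplitudes come from a chirp, as in Littlewood's flat polynomials~\cite{Lit}.

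Put $m=n/\ell$ and $\psi(\xi)=\xi+(1-\xi)\log(1-\xi)$, and define
$$w(j):=\int_0^1e^{2\pi\mathrm i(m\psi(\xi)-j\xi)}\,d\xi\qquad(j\in\mathbb Z).$$
These are the Fourier coefficients of a unimodular function. So $\|w\|_2=1$, and convolution with $w$ is a unitary operator $U$ on $\ell_2(\mathbb Z)$.

We have $\psi'(\xi)=-\log(1-\xi)$ and $\psi''(\xi)=1/(1-\xi)\ge1$. Van der Corput's lemma gives $\|w\|_\infty=O(m^{-1/2})$. For fixed $s>0$, stationary phase at $\xi=1-e^{-s}$ gives
$$m\,|w(\lceil ms\rceil)|^2\to e^{-s};$$
the part of the integral away from this point is $O(1/m)$, as $\psi'$ is monotone~\cite[Chapter VIII]{Stein}. The limit is a probability density. By Scheff\'e's lemma, there is $w'$ with
$$\|w-w'\|_2=o(1),\qquad|w'(j)|=m^{-1/2}e^{-j/(2m)}\,1_{j>0}.$$

Let $D$ be the diagonal operator with entries $z_1,\dots,z_n$ at positions $1,\dots,n$, and zeros elsewhere. Let $\delta_0$ be the unit vector at $0$. Define
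$$p_k(z):=\big(U(DU)^k\delta_0\big)(n+1)=\sum_{i_1,\dots,i_k\in[n]}w(i_1)w(i_2-i_1)\cdots w(n+1-i_k)\,z_{i_1}\cdots z_{i_k}.$$
Clearly $|p_k|\le1$ on the polydisc, and its coefficients are $O(n^{-(k+1)/2})$.

Let $k\ge1$, and replace the $k+1$ factors $w$ by $w'$, one at a time. Each replacement changes the array of coefficients by $o(n^{-1/2})$ in $2$-norm. Indeed, any $k$ of the steps determine the tuple, so we can bound one unchanged factor in the sup norm and the others in $2$-norm. The final array is supported on increasing tuples, where it has the constant modulus $m^{-(k+1)/2}e^{-(n+1)/(2m)}$. Writing $\pi_k=e^{-\ell}\ell^k/k!$, we conclude that
\begin{equation}\label{pois}
\sqrt{\frac{k!}{n^{k-1}}}\sum_{|S|=k}|(p_k)_S|\ge\sqrt{\ell\,\pi_k}-o(1).
\end{equation}
Since $\pi_\ell\ge c/\sqrt\ell$, Lemma~\ref{lem:amp} applied to $p_\ell$ gives $f\in\cP$ with $\Lambda_\ell(f)\ge c\,(d/\ell)\,\ell^{1/4}$. This proves Theorem~\ref{thm:main}.

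For Theorem~\ref{thm:sharp}(a), we use many levels together. If $\max_i|z_i|<1$, the vector $y=\sum_{k\ge0}U(DU)^k\delta_0$ satisfies $y=U(\delta_0+Dy)$. Hence
$$\|y\|_2^2=1+\|Dy\|_2^2\le1+\sum_{i=1}^n|y(i)|^2,$$
and so $|\sum_kp_k(z)|=|y(n+1)|\le1$. Averaging over rotations of $z$ against the Fej\'er kernel shows that
$$p:=\sum_{k=0}^{2\ell}\Big(1-\frac k{2\ell+1}\Big)p_k$$
is also bounded by $1$ on the polydisc. Apply Lemma~\ref{lem:amp} with $b_S=\sqrt{\pi_k\,k!/n^{k-1}}$ for $|S|=k\in[\ell,2\ell]$, and $b_S=0$ otherwise. By Cauchy--Schwarz and \eqref{pois},
$$\Big(\sum_{k=\ell}^{2\ell}\Lambda_k(f)^2\Big)^{1/2}\ge\sum_{k=\ell}^{2\ell}\sqrt{\pi_k}\,\Lambda_k(f)\ge\frac d{10\sqrt\ell}\sum_{k=\ell}^{2\ell}\Big(1-\frac k{2\ell+1}\Big)\pi_k-o(1).$$
The terms with $k\le\ell+\sqrt\ell$ show that the last sum is at least $c$. This proves Theorem~\ref{thm:sharp}.

\end{document}
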